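\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Extremal non-central sections of the $\ell_p$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a number $p$ in $]1,+\infty[$ other than $2$ and the unit ball $B_p^d$ of the $\ell_p$ norm on $\R^d$. The largest and the smallest sections of $B_p^d$ by a hyperplane at distance $t$ from the origin are determined, in every dimension, as soon as $t$ is above a constant multiple of $d^{-1/p}$. If $p$ is greater than $2$, the largest sections are orthogonal to a diagonal and the smallest to a coordinate axis. If $p$ is less than $2$, these roles are exchanged. The order of magnitude of the threshold is optimal. The extremality of the coordinate sections is established more generally for the affine subspaces of any dimension $m$ whose distance to the origin is above a constant multiple of $m^{-1/p}$. This extends the theorem of Meyer and Pajor to non-central sections.
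\end{abstract}
\maketitle

\section{Introduction}\label{sec.1}

Consider a convex body of $\R^d$, symmetric about the origin, and a non-negative number $t$. Which hyperplanes at distance $t$ from the origin cut the largest and the smallest sections out of that body? For the hypercube and $t$ equal to $0$, the answer is due to Douglas Hensley \cite{Hensley} and Keith Ball \cite{Ball}. Vitali Milman raised the question for positive $t$, along with its counterpart for slabs, and expected the diagonals of the faces of the hypercube to provide the extremal directions \cite{BK,KK}. The largest sections of $[0,1]^d$ are orthogonal to a diagonal when $d$ is at least $5$ and their distance to the center is greater than $\sqrt{d-2}/2$ \cite{MSZZ,Shallow}. Hermann K\"onig conjectured that this persists down to a distance independent of $d$ or, in other words, down to a constant multiple of the typical size of a coordinate. Lionel Pournin \cite{Deep} proved a local form of that conjecture: at every fixed distance above $0.674$, the diagonal sections are strictly locally maximal in all large enough dimensions.

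The hypercube is one end of the family of the balls
$$
B_p^d=\bigl\{x\in\R^d:|x_1|^p+\dots+|x_d|^p\leq1\bigr\},
$$
whose central sections have been studied extensively (see the survey \cite{NT}). Mathieu Meyer and Alain Pajor \cite{MP} have shown that, among the linear subspaces of a given dimension, the coordinate subspaces yield the largest sections of $B_p^d$ when $1\leq p\leq2$ and the smallest when $p\geq2$. Alexander Koldobsky \cite{Koldobsky} proved that the smallest central hyperplane sections are orthogonal to a diagonal when $p$ is less than $2$. When $p$ is greater than $2$, the largest ones depend on $p$. Ball's hyperplane is optimal for large $p$ \cite{ENT}, and Silouanos Brazitikos and Alexandros Eskenazis \cite{BE} have recently located at $26.265\ldots$ the value of $p$ above which this holds in every dimension. Away from the center, the largest hyperplane sections of the cross-polytope $B_1^d$ have been determined by Ruoyuan Liu and Tomasz Tkocz \cite{LT} when $t>1/\sqrt2$ and by K\"onig \cite{Konig} when $t>1/\sqrt3$. The author is not aware of any such result in arbitrary dimension when $1<p<\infty$, apart from the trivial Euclidean case.

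Here, Milman's problem is solved for all of these values of $p$, for the maximum as well as for the minimum, in the range of distances that corresponds to K\"onig's conjecture. The typical size of a coordinate in $B_p^d$ is $d^{-1/p}$. A \emph{diagonal} is a line spanned by a vector of $\{-1,1\}^d$. Denote by $I_d(t)$ the volume of a section of $B_p^d$ orthogonal to a diagonal and at distance $t$ from the origin. Denote by $A_d(t)$ the same quantity for a coordinate axis. If $\omega_m$ stands for the volume of $B_p^m$, then $A_d(t)$ is equal to $\omega_{d-1}(1-t^p)^{(d-1)/p}$ when $t<1$ and to $0$ otherwise.

\begin{thm}\label{thm.hyp}
For every number $p$ in $]1,+\infty[$ other than $2$, there exists a constant $K$ with the following property. If $d\geq2$ and $H$ is a hyperplane of $\R^d$ whose distance $t$ to the origin is at least $Kd^{-1/p}$, then the $(d-1)$-dimensional volume $V$ of $H\cap B_p^d$ satisfies
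\begin{enumerate}
\item[(i)] $A_d(t)\leq V\leq I_d(t)$ when $p>2$ and
\item[(ii)] $I_d(t)\leq V\leq A_d(t)$ when $p<2$.
\end{enumerate}
If $V$ is positive, then it is equal to $I_d(t)$ only when $H$ is orthogonal to a diagonal and to $A_d(t)$ only when $H$ is orthogonal to a coordinate axis.
\end{thm}

The ball $B_p^d$ extends to distance $1$ along the axes and to distance $d^{1/2-1/p}$ along the diagonals. Hence, the proportion of the relevant distances that Theorem~\ref{thm.hyp} leaves out goes to $0$ as $d$ goes to infinity. Note that, in contrast with the central case, the diagonal sections are the largest for every $p$ greater than $2$. Integrating over the distances above $t$ solves the problem for slabs in the same range.

\begin{cor}\label{cor.slab}
Under the same assumptions on $p$ and $t$, the volume of the slab $\{x\in B_p^d:|a\cdot x|\leq t\}$, where $a$ is a unit vector, is minimal when $a$ spans a diagonal and maximal when $a$ spans a coordinate axis if $p>2$. If $p<2$, then it is maximal in the former case and minimal in the latter.
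\end{cor}

The bounds by $A_d(t)$ in Theorem \ref{thm.hyp} are a special case of the following non-central form of the theorem of Meyer and Pajor. It holds in every codimension and does not involve the ambient dimension.

\begin{thm}\label{thm.aff}
For every number $p$ in $]1,+\infty[$ other than $2$, there exists a constant $K$ with the following property. If $1\leq m<d$ and $F$ is an $m$-dimensional affine subspace of $\R^d$ whose distance $t$ to the origin satisfies $Km^{-1/p}\leq t<1$, then the $m$-dimensional volume of $F\cap B_p^d$ is
\begin{enumerate}
\item[(i)] at least $\omega_m(1-t^p)^{m/p}$ when $p>2$ and
\item[(ii)] at most $\omega_m(1-t^p)^{m/p}$ when $p<2$.
\end{enumerate}
Equality holds when $F$ is the translate of a coordinate subspace along a coordinate axis. The inequalities are strict unless the point of $F$ closest to the origin belongs to a coordinate axis.
\end{thm}

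The thresholds in these two theorems can only be improved by a constant factor.

\begin{prop}\label{prop.sharp}
For every number $p$ in $]1,+\infty[$ other than $2$, there exists a positive number $\tau$ such that, if $d$ is large enough and $t=\tau d^{-1/p}$, then $A_d(t)>I_d(t)$ when $p>2$ and $A_d(t)<I_d(t)$ when $p<2$.
\end{prop}

The constant $K$ is not computed and the proofs do not bound it uniformly in $p$. In particular, nothing is claimed about the hypercube itself. The assertion on diagonals is actually false for the cross-polytope (see Remark \ref{rem.one}).

The results on central sections rely on the homogeneity of the norm, which turns their volume into the integral of a product. This is lost for affine sections. In order to prove Theorem \ref{thm.aff}, an affine section is compared with a central section of an $\ell_p$ ball whose axes have been rescaled. The extremality of the diagonals requires a two-parameter exponential change of measure instead. That tool has been applied to the projections of $B_p^d$ by Nina Gantert, Steven Soojin Kim, and Kavita Ramanan \cite{GKR}, who observed that the large deviation rate of the diagonal direction lies on one side or the other of the typical rate depending on the sign of $p-2$, and by Yin-Ting Liao and Ramanan \cite{LR}. It is combined here with an identity that expresses the variation of the volume as a fourth derivative. For the hypercube, the role of that derivative goes back to Rafa{\l} Lata{\l}a and Krzysztof Oleszkiewicz \cite{LO}.

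The upper bound of Theorem \ref{thm.aff} is established in Section \ref{sec.2} and its lower bound in Section \ref{sec.3}. The estimates on the change of measure and the identity just mentioned are given in Section \ref{sec.4}. They are used in Section \ref{sec.5} to prove Theorem \ref{thm.hyp}.

\section{An upper bound for affine sections}\label{sec.2}

From now on, $p$ is a fixed number in $]1,+\infty[$ other than $2$ and $q=p/(p-1)$. The letters $c$ and $C$ denote positive numbers that only depend on $p$ and may change from line to line. Two quantities whose ratio is between $c$ and $C$ are related by the symbol $\asymp$. The following theorem will be used.

\begin{thm}[\cite{MP}]\label{thm.MP}
If $E$ is an $m$-dimensional linear subspace of $\R^d$, then $\vol(E\cap B_p^d)$ is at most $\omega_m$ when $1\leq p\leq2$ and at least $\omega_m$ when $p\geq2$.
\end{thm}

Consider an affine subspace $F$ as in Theorem \ref{thm.aff}. Dilate $\R^d$ by $(m/(1-t^p))^{1/p}$ and, in this section and the next, denote by $t$ the distance of $F$ to the origin \emph{after} the dilation. The assumption of the theorem implies that $t\geq K$ and $m\geq K^p$. Write $F=ta+E$ where $E$ is a linear subspace and $a$ is a unit vector orthogonal to $E$. By symmetry, it can be assumed that $a_1\geq\dots\geq a_d\geq0$. The theorem then amounts to comparing the volume of
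$$
G=\bigl\{y\in E:\|ta+y\|_p^p\leq m+t^p\bigr\}
$$
with $\Omega=\omega_mm^{m/p}$. Denote
$$
\I=\bigl\{i:a_i^2\leq1/2\bigr\},\qquad\varepsilon=\sum_{i\in\I}a_i^2,\qquad\gamma=\varepsilon t^p .
$$

Either $\I$ contains every index and $\varepsilon=1$, or it contains every index but $1$ and $\varepsilon=1-a_1^2<1/2$. If $\varepsilon$ vanishes, then $G$ is the intersection of $E$ with $m^{1/p}B_p^d$ and Theorem~\ref{thm.MP} provides the result. It is therefore assumed that $\varepsilon$ is positive.

\begin{lem}\label{lem.weight}
Consider non-negative numbers $w_1$ to $w_d$ such that $w_i>0$ for all $i$ in $\I$, and denote $N(y)=\|(w_1y_1,\dots,w_dy_d)\|_p$. The volume of $\{y\in E:N(y)\leq R\}$ is at most $\omega_mR^m/(J_1J_2)$ when $p<2$ and at least that number when $p>2$, where
\begin{enumerate}
\item[(i)] $J_1=1$ if $1\in\I$ and $J_1^2=1+(w_1^2-1)\lambda$ for some $\lambda$ in $[0,\varepsilon]$ otherwise,
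\item[(ii)] $J_2\geq\prod_{i\in\I}w_i$ if $w_i\leq1$ for all $i$ in $\I$, and
\item[(iii)] $J_2\leq\min\{\prod_{i\in\I}w_i,\max_{i\in\I}w_i^m\}$ if $w_i\geq1$ for all $i$ in $\I$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplying the $i$th coordinate by $w_i$ multiplies the volumes within a linear subspace by $\sqrt{1+(w_i^2-1)\lambda}$, where $\lambda$ is the squared length of the projection of the basis vector $e_i$ on that subspace. This factor is between $1$ and $w_i$. Apply these maps in order, starting from $E$. Let $J_1$ be the factor due to the index outside $\I$, if any, and $J_2$ the product of the other factors. Since $E$ is orthogonal to $a$, the projection of $e_1$ on $E$ has squared length at most $1-a_1^2$. Assertions (i) to (iii) follow. The considered set is mapped onto a central section of $RB_p^d$, to which Theorem \ref{thm.MP} applies.
\end{proof}

For any two real numbers $x$ and $y$, denote
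$$
\psi(x,y)=\frac{|x+y|^p+|x-y|^p}{2}.
$$

Further denote $\chi(b)=(p-1)(b/p)^q$, which is the maximum of $bx-|x|^p$ over $x$. As $\psi(x,y)$ is at least $|x|^p$, for every non-negative $b$,
\begin{equation}\label{eq.young}
\psi(x,y)\geq bx-\chi(b).
\end{equation}

A portion of $|y|^p$ can be added to the right-hand side at a small cost.

\begin{lem}\label{lem.psi}
Assume that $p<2$ and consider a positive number $\delta$. There exists a number $M$ such that, for all $b\geq0$, some $w$ in $[e^{-Mb^2},1]$ satisfies
$$
\psi(x,y)\geq bx+w^p|y|^p-(1+\delta)\chi(b)-Mb^2
$$
for all real numbers $x$ and $y$.
\end{lem}
\begin{proof}
The difference $\psi(x,1)-1$ is positive when $x\neq0$. It is of order $x^2$ near $0$ and of order $|x|^p$ at infinity. Hence by homogeneity,
$$
\psi(x,y)-|y|^p\geq c\min\bigl\{x^2|y|^{p-2},|x|^p\bigr\}.
$$

Since $2-p\leq p$ and $q>2$, it follows that when $b\leq1$,
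$$
bx+|y|^p-\psi(x,y)\leq C\max\bigl\{b^2|y|^{2-p},b^q\bigr\}\leq Cb^2\bigl(1+|y|^p\bigr).
$$

This proves the lemma, with $w^p=1-Cb^2$, when $b$ is below a small enough constant. Above that constant, choose $w$ in $]0,1[$ such that $(1-w^p)^{1-q}=1+\delta$. As $\psi(x,y)$ is at least both $|x|^p$ and $|y|^p$,
$$
\psi(x,y)\geq w^p|y|^p+(1-w^p)|x|^p\geq w^p|y|^p+bx-(1+\delta)\chi(b),
$$
and it suffices to take $M$ large enough.
\end{proof}

The upper bound is now established, with an explicit deficit.

\begin{thm}\label{thm.upper}
If $p<2$ and $t$ is large enough, then $\vol(G)\leq\Omega e^{-c\gamma}$.
\end{thm}
\begin{proof}
Fix $\delta$ such that $(1+\delta)2^{1-q/2}<1$. Denote $\beta=pt^{p-1}$ and $b_i=\beta a_i$, so that $\chi(b_i)=(p-1)t^pa_i^q$. When $i$ belongs to $\I$, let $w_i$ be the number that Lemma \ref{lem.psi} associates with $b_i$. If $1\notin\I$, take $w_1=0$.

Consider a point $y$ in $(G-G)/2$. There is a point $x$ in $F$ such that $\|x+y\|_p^p$ and $\|x-y\|_p^p$ are both at most $m+t^p$. Moreover, $\sum b_ix_i=pt^p$. Applying Lemma \ref{lem.psi} to the indices in $\I$ and (\ref{eq.young}) to the possible remaining index yields
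$$
m+t^p\geq pt^p+N(y)^p-(p-1)t^p\biggl(\sum_{i\notin\I}a_i^q+(1+\delta)\sum_{i\in\I}a_i^q\biggr)-C\beta^2\varepsilon.
$$

The term between parentheses is at most $1-\varepsilon+(1+\delta)2^{1-q/2}\varepsilon$ and therefore at most $1-c\varepsilon$. As $2p-2<p$, the ratio $\beta^2/t^p$ goes to $0$ as $t$ grows. Hence, when $t$ is large enough,
$$
N(y)^p\leq m-c\gamma\leq me^{-c\gamma/m}.
$$

By the Brunn--Minkowski inequality, the volume of $G$ is at most that of $(G-G)/2$. Lemma \ref{lem.weight} then shows that
$$
\vol(G)\leq\Omega\exp\bigl(-c\gamma+\varepsilon+C\beta^2\varepsilon\bigr).
$$

The last two terms in the exponent are negligible with respect to $\gamma$ when $t$ is large, which completes the proof.
\end{proof}

\section{A lower bound for affine sections}\label{sec.3}

In this section, $p$ is greater than $2$ and the notation of Section \ref{sec.2} is kept. Denote $x=ta$ and $\kappa=\varepsilon t^2$. The symbol $o$ refers to $m$ and $t$ going to infinity. For instance, $\kappa=o(\gamma)$. By Taylor's formula, there is a constant $C_0\geq1$ such that
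\begin{equation}\label{eq.taylor}
|u+y|^p\leq|u|^p+p|u|^{p-2}uy+C_0\bigl(|u|^{p-2}y^2+|y|^p\bigr)
\end{equation}
for all real numbers $u$ and $y$. Exchanging $u$ and $y$ shows that, when $|u|\leq1$,
\begin{equation}\label{eq.taylor2}
|u+y|^p\leq(1+C_0u^2)|y|^p+p|y|^{p-2}yu+2C_0u^2.
\end{equation}

When $\gamma$ is large, a constant factor can be lost and the proof is short.

\begin{lem}\label{lem.far}
There exists a constant $L$ such that $\vol(G)>\Omega$ when $\gamma\geq L$ and both $m$ and $t$ are large enough.
\end{lem}
\begin{proof}
Since $|u|^{p-2}y^2\leq\lambda|u|^p+\lambda^{1-p/2}|y|^p$ for every positive $\lambda$, it follows from (\ref{eq.taylor}) that, when $0<\lambda\leq1$,
\begin{equation}\label{eq.far}
\psi(u,y)\leq(1+\lambda)|u|^p+C\lambda^{1-p/2}|y|^p.
\end{equation}

Fix a positive $\delta$ such that $\delta+(1+\delta)2^{1-p/2}<1$. When $i$ belongs to $\I$, bound $\psi(x_i,y_i)$ using (\ref{eq.taylor2}) if $x_i\leq1$, and using (\ref{eq.far}) with $\lambda=\delta$ otherwise. If $1\notin\I$, bound $\psi(x_1,y_1)$ using (\ref{eq.far}) with $\lambda=\delta\varepsilon$. In each case, denote by $w_i^p$ the coefficient of $|y_i|^p$. Then $1\leq w_i\leq\min\{C,e^{Cx_i^2}\}$ for all $i$ in $\I$, and $\varepsilon w_1^2\leq C$. Summing these bounds yields
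$$
\frac{\|x+y\|_p^p+\|x-y\|_p^p}{2}\leq N(y)^p+t^p\Bigl((1+\delta\varepsilon)(1-\varepsilon)+(1+\delta)2^{1-p/2}\varepsilon\Bigr)+C\kappa.
$$

The right-hand side is at most $N(y)^p+t^p-c\gamma$ when $t$ is large enough. As a consequence, if $y$ belongs to $E$ and $N(y)^p\leq m+c\gamma$, then $y$ or $-y$ belongs to $G$. According to Lemma \ref{lem.weight},
$$
\frac{\vol(G)}{\Omega}\geq c\,\frac{(1+c\gamma/m)^{m/p}}{\min\{C^m,e^{C\kappa}\}}.
$$

If $\gamma/m$ is above a large enough constant, the right-hand side is at least $c2^m$. Otherwise, it is at least $ce^{c\gamma-C\kappa}$. Since $\kappa=o(\gamma)$, the lemma follows.
\end{proof}

It remains to treat the case when $0<\gamma\leq L$, where no constant factor can be lost. In that case, $\kappa=o(1)$ and $\varepsilon=o(1)$. In particular, $1\notin\I$ and $x_i\leq1$ for all $i\geq2$. For the remainder of the section,
$$
N(y)^p=\sum_{i=2}^d\bigl(1+C_0x_i^2\bigr)|y_i|^p.
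$$

The convex set $G$ contains the origin because $\|a\|_p\leq1$. For a non-zero $\theta$ in $E$, denote by $r(\theta)$ the largest $r$ such that $r\theta$ belongs to $G$. By the next lemma, what the asymmetry of $G$ removes along a ray is recovered along the opposite ray.

\begin{lem}\label{lem.ray}
If $0<\gamma\leq L$ and both $m$ and $t$ are large enough, then for every non-zero $\theta$ in $E$ such that $N(\theta)^p\leq m$,
$$
\frac{r(\theta)^m+r(-\theta)^m}{2}\geq1+\frac{\gamma}{2p}-Ce(\theta)
$$
where $e(\theta)=\kappa+t^{p-2}\theta_1^2+|\theta_1|^p$.
\end{lem}
\begin{proof}
Note that $x_1^p\leq t^p-\gamma$. Applying (\ref{eq.taylor}) to the first coordinate and (\ref{eq.taylor2}) to the others shows that, when $0\leq r\leq2$,
$$
\|x\pm r\theta\|_p^p\leq t^p-\lambda+mr^p\pm\bigl(zr+m\ell(r^{p-1}-r)\bigr)
$$
where $\lambda=\gamma-C_1e(\theta)$ for some constant $C_1$, and
$$
m\ell=p\sum_{i=2}^dx_i|\theta_i|^{p-2}\theta_i,\qquad z=px_1^{p-1}\theta_1+m\ell.
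$$

By H\"older's inequality, $|\ell|\leq p\sqrt\kappa$. Replacing $\theta$ by $-\theta$ if needed, assume that $z\geq0$. Further assume that $C_1e(\theta)\leq1$, as otherwise the desired bound is negative for a large enough $C$. Then $-1\leq\lambda\leq L$. Substituting $r=e^{u/m}$ where $|u|\leq m/2$, one obtains that $r(\pm\theta)^m\geq e^u$ provided
\begin{equation}\label{eq.cond}
pu\pm ze^{u/m}+C\biggl(\frac{u^2}{m}+\sqrt\kappa|u|\biggr)\leq\lambda.
\end{equation}

Denote $U=\log(2+2L)$. If $z\geq pU+2$, then (\ref{eq.cond}) holds with the minus sign and $u=U$. Hence $r(-\theta)^m/2\geq1+L$ and the lemma holds.

Now assume that $z<pU+2$. Denote $M=|\lambda|+z$ and
$$
\delta=(C+2)M\biggl(\frac{M}{m}+\sqrt\kappa\biggr),\qquad u_\pm=\frac{\lambda\mp z-\delta}{p},
$$
where $C$ is the constant in (\ref{eq.cond}). As $M$ is bounded, $\delta=o(M)$ and $|u_\pm|\leq M$. It follows that $u_\pm$ satisfies (\ref{eq.cond}) with the corresponding sign. Therefore,
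$$
\frac{r(\theta)^m+r(-\theta)^m}{2}\geq e^{(\lambda-\delta)/p}\cosh\frac{z}{p}\geq1+\frac{\lambda-\delta}{p}+cz^2.
$$

Finally, $\delta\leq o(|\lambda|)+o(z^2)+C\sqrt\kappa z$. With the same $c$ as above, $\delta/p$ is then at most $|\lambda|/(2p)+cz^2+C\kappa$. Since $|\lambda|\leq\gamma+C_1e(\theta)$, this completes the proof.
\end{proof}

This inequality is now averaged over a well chosen set of rays.

\begin{lem}\label{lem.near}
If $0<\gamma\leq L$ and both $m$ and $t$ are large enough, then $\vol(G)>\Omega$.
\end{lem}
\begin{proof}
Denote $Q_0=\{y\in E:N(y)^p\leq m\}$. By Lemma \ref{lem.weight}, the volume of $Q_0$ is at least $\Omega e^{-C_0\kappa}$. A symmetric convex body $Q$ contained in $Q_0$ is first built, whose volume is exactly $\Omega e^{-C_0\kappa}$ and such that a uniform random point $y$ of $Q$ satisfies
\begin{equation}\label{eq.moment}
\E|y_1|^k\leq C\varepsilon^{k/2}\quad\text{for }k\in\{2,p\}.
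\end{equation}

If the first coordinate vanishes on $E$, take a multiple of $Q_0$. Otherwise, take the intersection of $Q_0$ with a slab $\{|y_1|\leq s\}$ of the appropriate width. By Lemma \ref{lem.weight} applied to $E\cap e_1^\perp$, the volume of $Q\cap e_1^\perp$ is at least $\omega_{m-1}m^{(m-1)/p}e^{-C_0\kappa}$. As the projection of $e_1$ on $E$ has length at most $\sqrt\varepsilon$, the density of $y_1$ at $0$ is at least
$$
\frac{\omega_{m-1}}{\omega_mm^{1/p}\sqrt\varepsilon}\geq\frac{c}{\sqrt\varepsilon},
$$
where the inequality holds because $\omega_m/\omega_{m-1}=\int_{-1}^1(1-|u|^p)^{(m-1)/p}du$. The $k$th absolute moment of an even log-concave density $\rho$ is at most a constant, depending on $k$, times $\rho(0)^{-k}$. This proves (\ref{eq.moment}).

Let $\theta$ be the radial projection of $y$ on the boundary of $Q$. In polar coordinates, $\vol(G)=\vol(Q)\,\E\,r(\theta)^m$ and $\E|\theta_1|^k=(1+k/m)\E|y_1|^k$. Hence by (\ref{eq.moment}),
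$$
\E\,e(\theta)\leq C\bigl(\kappa+t^{p-2}\varepsilon+\varepsilon^{p/2}\bigr)=o(\gamma).
$$

Since $\theta$ and $-\theta$ have the same distribution, Lemma \ref{lem.ray} yields
$$
\vol(G)\geq\Omega e^{-C_0\kappa}\biggl(1+\frac{\gamma}{2p}-o(\gamma)\biggr).
$$

As $\kappa=o(\gamma)$ and $\gamma\leq L$, the right-hand side is greater than $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.aff}]
The point of $F$ closest to the origin belongs to a coordinate axis precisely when $\varepsilon=0$, and that case follows from Theorem \ref{thm.MP}. If $\varepsilon>0$ and $K$ is large enough, then the strict inequalities are provided by Theorem \ref{thm.upper} when $p<2$, and by Lemmas \ref{lem.far} and \ref{lem.near} when $p>2$.
\end{proof}

\section{Estimates for a family of densities}\label{sec.4}

For complex numbers $z$ and $\mu$ such that $\mu$ has positive real part, denote
$$
\mathcal L(z,\mu)=\int_\R e^{zx-\mu|x|^p/p}dx.
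$$

When $b\geq0$, denote $\Lambda(b)=\log\mathcal L(b,1)$ and let $X_b$ be a random variable with density $e^{bx-|x|^p/p-\Lambda(b)}$. Its mean is $\Lambda'(b)$, its variance is $\Lambda''(b)$, and an integration by parts shows that
\begin{equation}\label{eq.virial}
\E|X_b|^p=1+b\Lambda'(b).
\end{equation}

Denote $\sigma_b=(1+b)^{q/2-1}$ and $v(b)=b^2\sigma_b^2$. Let $Z_b$ be the random vector obtained by subtracting its mean from
$$
\biggl(\frac{X_b}{\sigma_b},\frac{|X_b|^p}{p}-bX_b\biggr).
$$

\begin{lem}\label{lem.Z}
The following statements hold, uniformly in $b\geq0$.
\begin{enumerate}
\item[(i)] The eigenvalues of the covariance matrix of $Z_b$ belong to $[c,C]$ and $\E e^{c|Z_b|}\leq C$.
\item[(ii)] $\Lambda(b)-\Lambda(0)\asymp v(b)$. Moreover, $\Lambda'(b)\sim b^{q-1}$ and $\Lambda''(b)\sim(q-1)b^{q-2}$ as $b$ goes to infinity.
\item[(iii)] The characteristic function of $Z_b$ at $(\xi,\eta)$ has modulus at most $(1+\xi^2+\eta^2)^{-c}$.
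\end{enumerate}
\end{lem}
\begin{proof}
The function $|x|^p/p-bx$ is minimal at $x_b=b^{q-1}$. Denote by $h_b(y)$ its value at $x_b+\sigma_by$ minus its minimum. The density of $Y=(X_b-x_b)/\sigma_b$ is proportional to $e^{-h_b}$, and $Z_b$ is a translate of $(Y,h_b(Y))$. The functions $h_b$ are convex, vanish only at $0$, and depend continuously on $b\in[0,+\infty]$ for the locally uniform convergence, where $h_\infty(y)=(p-1)y^2/2$. By compactness and convexity, $h_b(y)\geq c|y|$ when $|y|\geq1$. This provides the exponential moment in (i), and shows that the mean and the covariance matrix of $(Y,h_b(Y))$ are continuous on $[0,+\infty]$. That matrix is never singular since $h_b$ is not affine, which proves (i). The Gaussian limit of $Y$ gives the two equivalents in (ii). Integrating $\Lambda''(b)\asymp\sigma_b^2$ twice gives the rest of (ii).

Denote by $\phi$ the characteristic function of $(Y,h_b(Y))$. An integration by parts yields
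\begin{equation}\label{eq.phi1}
|\phi(\xi,\eta)|\leq C(1+|\eta|)/|\xi|.
\end{equation}

Now observe that $h_b''(Y)\asymp(|X_b|/(1+x_b))^{p-2}$. The variable $|X_b|/(1+x_b)$ has bounded mean. Moreover, it is less than a positive number $\delta$ with probability at most $C\delta$. Indeed, the density of $X_b$ is bounded when $b\leq1$ and it is increasing on $]-\infty,x_b]$ in any case. Hence, $h_b''(Y)\leq\delta$ with probability at most $C\delta^c$. The points where $h_b''$ is defined and greater than $\delta$ form at most two intervals, and the density of $Y$ has bounded total variation. By van der Corput's lemma \cite[Chapter VIII]{Stein},
$$
|\phi(\xi,\eta)|\leq C\delta^c+C(|\eta|\delta)^{-1/2}.
$$

Take $\delta=|\eta|^{-1/2}$ when $|\xi|\leq(1+|\eta|)^2$ and use (\ref{eq.phi1}) otherwise. This shows that $|\phi(\zeta)|\leq C|\zeta|^{-c}$ for all $\zeta$ in $\R^2$. In particular, $|\phi(\zeta)|\leq1/2$ when $|\zeta|$ is above a constant. Any characteristic function satisfies $1-|\phi(2\zeta)|^2\leq4(1-|\phi(\zeta)|^2)$. Hence, $|\phi(\zeta)|\leq1-c|\zeta|^2$ when $|\zeta|$ is below that constant, and (iii) follows.
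\end{proof}

Consider two numbers $u_1\geq u_2\geq0$ and denote
$$
\Pi(z,\mu)=\mathcal L\bigl(z\sqrt{u_1},\mu\bigr)\mathcal L\bigl(z\sqrt{u_2},\mu\bigr).
$$

Since $\mathcal L$ is even in $z$, this is an entire function of $u_1$ and $u_2$. The next lemma describes the effect of a transfer between $u_1$ and $u_2$.

\begin{lem}\label{lem.W}
There exists a non-zero positive measure $W$ on $\R^2$ such that
$$
\frac{\partial\Pi}{\partial u_1}-\frac{\partial\Pi}{\partial u_2}=\sgn(2-p)(u_1-u_2)\,\mu z^4\,\widehat W(z,\mu)
$$
where $\widehat W(z,\mu)=\int e^{zx-\mu r}dW(x,r)$. Moreover, $\widehat W$ is continuous in $(u_1,u_2)$.
\end{lem}
\begin{proof}
Denote $\alpha_i=\sqrt{u_i}$ and assume first that $\alpha_2>0$. Write $\Pi$ as the integral over $\R^2$ of $e^{z\alpha\cdot y}e^{-\mu\|y\|_p^p/p}$. The operators $\alpha_2\partial_{\alpha_1}-\alpha_1\partial_{\alpha_2}$ and $y_1\partial_{y_2}-y_2\partial_{y_1}$ have the same effect on $e^{z\alpha\cdot y}$. Therefore, by an integration by parts,
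$$
\frac{\partial\Pi}{\partial u_1}-\frac{\partial\Pi}{\partial u_2}=\frac{\mu}{2\alpha_1\alpha_2}\int_{\R^2}y_1y_2\bigl(|y_2|^{p-2}-|y_1|^{p-2}\bigr)e^{z\alpha\cdot y}e^{-\mu\|y\|_p^p/p}dy.
$$

Fold this integral onto $\{y_1>y_2>0\}$ using the eight symmetries of the square. The factor $e^{z\alpha\cdot y}$ is then replaced by
\begin{multline*}
4\sinh(z\alpha_1y_1)\sinh(z\alpha_2y_2)-4\sinh(z\alpha_1y_2)\sinh(z\alpha_2y_1)\\
=2\bigl(k(w+\Delta+\Delta')-k(w+\Delta)-k(w+\Delta')+k(w)\bigr)
\end{multline*}
where $k(w)=\cosh(z\sqrt w)$ and
$$
w=(\alpha_1y_2-\alpha_2y_1)^2,\qquad\Delta=4\alpha_1\alpha_2y_1y_2,\qquad\Delta'=(u_1-u_2)(y_1^2-y_2^2).
$$

This is equal to $2\Delta\Delta'$ times the integral of $k''(w+s\Delta+s'\Delta')$ over $(s,s')\in[0,1]^2$. However,
$$
k''(w)=\frac{z^4}{16}\int_{-1}^1(1-\tau^2)e^{z\tau\sqrt w}d\tau.
$$

As $y_2^{p-2}-y_1^{p-2}$ has the sign of $2-p$, the identity holds when $W$ is the image of
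$$
\frac14y_1^2y_2^2\bigl(y_1^2-y_2^2\bigr)\bigl|y_1^{p-2}-y_2^{p-2}\bigr|(1-\tau^2)\,dy\,ds\,ds'\,d\tau
$$
by the map $\bigl(\tau\sqrt{w+s\Delta+s'\Delta'},\|y\|_p^p/p\bigr)$. With this choice, $\widehat W$ is continuous in $(u_1,u_2)$ and the identity extends to the case when $u_2$ vanishes.
\end{proof}

Denote $g(y)=\Lambda(\sqrt y)$, which is a smooth function on $[0,+\infty[$. Its concavity when $p>2$ and its convexity when $p<2$ are classical (see \cite{BGMN,EMN}). A quantitative form of these properties is obtained as a consequence of Lemma \ref{lem.W}.

\begin{lem}\label{lem.g}
For all $y\geq0$, the sign of $g''(y)$ is that of $2-p$ and $|g''(y)|\asymp(1+y)^{q/2-2}$. Moreover, if $z$ and $\mu$ are positive and $\zeta=z\mu^{-1/p}$, then
\begin{equation}\label{eq.W}
\widehat W(z,\mu)=\frac{\Pi(z,\mu)}{\mu^{1+4/p}}\int_0^1\Bigl|g''\Bigl(\zeta^2\bigl(u_2+s(u_1-u_2)\bigr)\Bigr)\Bigr|ds.
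\end{equation}
\end{lem}
\begin{proof}
By a change of variables, $\mathcal L(z\sqrt u,\mu)=\mu^{-1/p}e^{g(\zeta^2u)}$. Hence, the left-hand side of the identity in Lemma \ref{lem.W} is $\zeta^2\bigl(g'(\zeta^2u_1)-g'(\zeta^2u_2)\bigr)\Pi$. This gives (\ref{eq.W}) with $\sgn(2-p)g''$ instead of $|g''|$, first when $u_1>u_2$ and then, by continuity, when $u_1=u_2$. The latter case shows that $\sgn(2-p)g''$ is positive on $[0,+\infty[$. Finally, by Lemma~\ref{lem.Z},
$$
g''(b^2)=\frac{\Lambda''(b)-\Lambda'(b)/b}{4b^2}\sim\frac{q-2}{4}b^{q-4}
$$
as $b$ goes to infinity, which completes the proof.
\end{proof}

\section{The extremality of diagonal sections}\label{sec.5}

Since $B_p^d$ is strictly convex, the volume $V$ of $H\cap B_p^d$ is a continuous function of $H$. It therefore reaches its extrema over the hyperplanes at a given distance from the origin. The following theorem is proven in this section.

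\begin{thm}\label{thm.diag}
There exists a constant $K$ such that, if $Kd^{-1/p}\leq t<d^{1/2-1/p}$, then every hyperplane at distance $t$ from the origin that maximizes $V$ when $p>2$, or that minimizes $V$ when $p<2$, is orthogonal to a diagonal.
\end{thm}

Assume that this is false. Then there is a sequence of dimensions $d$, distances $t_0$, and extremal unit normal vectors $a$ such that $t_0d^{1/p}$ goes to infinity, $t_0<d^{1/2-1/p}$, and $a$ does not span a diagonal. Necessarily, $d$ goes to infinity. By symmetry, it can be assumed that $a_1\geq\dots\geq a_d\geq0$, and then $a_1>a_d$. The symbols $o$ and $O$ refer to this sequence until Theorem \ref{thm.diag} is proven.

Consider a unit vector $\nu$ with non-negative coordinates and denote by $f_\nu(t,s)$ the $(d-1)$-dimensional volume of $\{x\in\R^d:\nu\cdot x=t,\ \|x\|_p^p\leq ps\}$. Given a positive number $\beta$ and independent variables $X_{\beta\nu_1}$ to $X_{\beta\nu_d}$, denote
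$$
S_\nu=\sum_{i=1}^d\beta\nu_iX_{\beta\nu_i},\qquad T_\nu=\sum_{i=1}^d\frac{|X_{\beta\nu_i}|^p}{p},\qquad\Gamma_\nu=\sum_{i=1}^d\bigl(\Lambda(\beta\nu_i)-\Lambda(0)\bigr).
$$

If $\mathcal E$ is an independent standard exponential variable, then the density $\rho_\nu$ of $(S_\nu,T_\nu+\mathcal E)$ is given by
\begin{equation}\label{eq.rho}
\rho_\nu(\beta t,s)=\frac{1}{\beta}e^{\beta t-s-\Gamma_\nu-d\Lambda(0)}f_\nu(t,s).
\end{equation}

This density is log-concave by the Brunn--Minkowski inequality. Denote its mean by $M_\nu$. Observe that the $i$th term of $(S_\nu,T_\nu-S_\nu)$ is, up to a translation, the vector $Z_{\beta\nu_i}$ with its first coordinate multiplied by $\sqrt{v(\beta\nu_i)}$. Hence by Lemma \ref{lem.Z}, the variance of $\xi S_\nu+\eta(T_\nu+\mathcal E-S_\nu)$ is of order $\Gamma_\nu\xi^2+d\eta^2$. Consider the norm
$$
\|(x,r)\|_\nu=\frac{|x|}{\sqrt{\Gamma_\nu}}+\frac{|r-x|}{\sqrt d}.
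$$

A log-concave density on $\R^2$ with mean $0$ and identity covariance matrix is at least $c$ at the origin and at most $Ce^{-c|P|}$ at any point $P$ (see \cite[Section 5]{LV}). As a consequence,
\begin{equation}\label{eq.lc}
\rho_\nu(M_\nu)\geq\frac{c}{\sqrt{d\Gamma_\nu}}\qquad\text{and}\qquad\rho_\nu(P)\leq\frac{Ce^{-c\|P-M_\nu\|_\nu}}{\sqrt{d\Gamma_\nu}}.
\end{equation}

The number $\beta$ is now chosen. Let $a^*$ be the unit vector whose coordinates are all equal to $1/\sqrt d$. Denote $(a',a'')=(a^*,a)$ if $p>2$ and $(a',a'')=(a,a^*)$ if $p<2$. Since $a$ is extremal, the section at distance $t_0$ orthogonal to $a'$ is not larger than the one orthogonal to $a''$. Define $t$ and $s$ by $(\beta t,s)=M_{a'}$. According to (\ref{eq.virial}),
$$
t=\sum_{i=1}^da_i'\Lambda'(\beta a_i')\qquad\text{and}\qquad ps=d+p+\beta t.
$$

The ratio $t/(ps)^{1/p}$ is a continuous function of $\beta$. It goes to $0$ as $\beta$ goes to $0$ and, by Lemma \ref{lem.Z}, to $\|a'\|_q$ as $\beta$ goes to infinity. As $\|a'\|_q\geq d^{1/2-1/p}>t_0$, one can choose $\beta$ such that this ratio is $t_0$. Then $f_\nu(t,s)$ is the volume of the section of $B_p^d$ orthogonal to $\nu$ at distance $t_0$, up to a factor that does not depend on $\nu$. In the sequel, $b_i$ stands for $\beta a_i$, $\Gamma$ for $\Gamma_a$, and $\|\cdot\|$ for $\|\cdot\|_a$.

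\begin{lem}\label{lem.apriori}
The number $\Gamma$ goes to infinity, $\max_iv(b_i)=o(\Gamma)$, and
$$
\|(\beta t,s)-M_a\|=O(1).
$$
\end{lem}
\begin{proof}
Since $ps\geq d$, the number $t$ is at least $t_0d^{1/p}$ and goes to infinity. It would remain bounded if $\beta$ did, so $\beta$ goes to infinity. By Lemma \ref{lem.Z}, $\Gamma_\nu\geq c\beta^2\min\{1,(1+\beta)^{q-2}\}$. Hence, $\Gamma_\nu$ goes to infinity uniformly in $\nu$.

Denote $D=\Gamma_{a'}-\Gamma_{a''}$. By Lemma \ref{lem.g} and Jensen's inequality, $D$ is non-negative. It follows from (\ref{eq.rho}) and (\ref{eq.lc}) that
$$
1\leq\frac{f_{a''}(t,s)}{f_{a'}(t,s)}\leq C\sqrt{1+D}\,\exp\Bigl(-D-c\|(\beta t,s)-M_{a''}\|_{a''}\Bigr).
$$

Hence, $D$ and $\|(\beta t,s)-M_{a''}\|_{a''}$ are bounded. As $(\beta t,s)=M_{a'}$ and $a$ is one of $a'$ and $a''$, this proves the last assertion.

Now denote $y_i=b_i^2$ and let $y_0=\beta^2/d$ be the average of these numbers. Since $g''$ has constant sign,
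$$
D=\sum_{i=1}^d\bigl|g(y_i)-g(y_0)-g'(y_0)(y_i-y_0)\bigr|.
$$

If $y_i\geq4(1+y_0)$, then by Lemma \ref{lem.g}, the $i$th term of this sum is at least
$$
\int_{y_i/4}^{y_i/2}(y_i-y)|g''(y)|dy\geq cy_i^{q/2}\geq cv(b_i).
$$

Otherwise, $v(b_i)\leq C+Cv(\sqrt{y_0})\leq C+C\Gamma_{a^*}/d$. As $\Gamma_{a^*}\leq\Gamma+D$, one obtains in both cases that $v(b_i)=O(1+\Gamma/d)$, which is $o(\Gamma)$.
\end{proof}

Write $(S_a,T_a)=(S',T')+(S'',T'')$ where $(S'',T'')$ collects the terms of index $1$ and $d$. By Lemma \ref{lem.apriori}, no term dominates $(S',T')$, and a local limit theorem follows.

\begin{lem}\label{lem.llt}
Eventually, the characteristic function of $(S',T')$ is integrable against every polynomial of degree at most $5$. Along a subsequence, the density $\rho(x,r)$ of $(S',T')$ satisfies the following.
\begin{enumerate}
\item[(i)] If $1\leq k\leq4$, then $\partial_x^k\rho=o(1/\sqrt{d\Gamma})$ uniformly on $\R^2$.
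\item[(ii)] For every fixed number $A$, the product $\sqrt{d\Gamma}\rho(P)$ is bounded away from $0$ over the points $P$ such that $\|P-\E(S',T')\|\leq A$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be obtained by subtracting its mean from $(S'/\sqrt\Gamma,(T'-S')/\sqrt d)$. Denote $\lambda_i=v(b_i)/\Gamma$. These numbers go to $0$ uniformly and their sum over $1<i<d$ is of order $1$. By Lemma \ref{lem.Z} and Lyapunov's central limit theorem, $Z$ converges along a subsequence to a non-degenerate Gaussian vector. By Lemma \ref{lem.Z} again, the modulus of its characteristic function is at most
$$
\prod_{1<i<d}\bigl(1+\lambda_i\xi^2\bigr)^{-c}\biggl(1+\frac{\eta^2}{d}\biggr)^{\!-c}.
$$

For any fixed $M$, the inequality $\log(1+\lambda y)\geq M\lambda\log(1+y/M)$ holds when $y\geq0$ and $0\leq\lambda\leq1/M$. Hence, the above product is eventually at most
$$
\biggl(1+\frac{\xi^2}{M}\biggr)^{\!-cM}\biggl(1+\frac{\eta^2}{M}\biggr)^{\!-cM}.
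$$

Choose $M$ such that $cM\geq4$. This proves the integrability and, by Fourier inversion and dominated convergence, that the density of $Z$ and its derivatives up to order $4$ converge uniformly to those of the Gaussian limit. Assertion (ii) follows. So does (i) because, in the coordinates of $Z$, the operator $\partial_x$ becomes $\partial_1/\sqrt\Gamma-\partial_2/\sqrt d$.
\end{proof}

It is now shown that $a$ can be improved by bringing $a_1$ and $a_d$ closer.

\begin{proof}[Proof of Theorem \ref{thm.diag}]
The Laplace transform of $f_\nu$ is
$$
\int_{\R^2}e^{zt-\mu s}f_\nu(t,s)\,dt\,ds=\frac1\mu\prod_{i=1}^d\mathcal L(z\nu_i,\mu).
$$

For small $h\geq0$, let $a(h)$ be the unit vector obtained from $a$ by replacing $a_1^2$ with $a_1^2-h$ and $a_d^2$ with $a_d^2+h$. Invert the Laplace transform of $f_{a(h)}$ along the lines $z=\beta(1+i\xi)$ and $\mu=1+i\eta$. On these lines, the product of the factors of index other than $1$ and $d$ is proportional to the characteristic function of $(S',-T')$. The derivative with respect to $h$ of the product of the two other factors is given by Lemma \ref{lem.W}. Since $|\widehat W(z,\mu)|\leq\widehat W(\beta,1)$, Lemma \ref{lem.llt} allows one to differentiate under the integral sign.

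Let $W$ be the measure associated with $(u_1,u_2)=(a_1^2,a_d^2)$. Denote by $(U,R)$ the random vector $(\beta x,r)$, where the distribution of $(x,r)$ is proportional to $e^{\beta x-r}dW(x,r)$. In the differentiated integral, the factor $\mu$ from Lemma \ref{lem.W} cancels $1/\mu$, and $z^4$ acts as $\beta^4(1-\partial_x)^4$. Therefore, the right derivative of $f_{a(h)}(t,s)$ at $h=0$ is a positive multiple of
\begin{equation}\label{eq.der}
\sgn(p-2)\,\E\bigl[\bigl((1-\partial_x)^4\rho\bigr)(\beta t-U,s-R)\bigr].
\end{equation}

It remains to locate $(U,R)$. By Lemma \ref{lem.g}, multiplying $y$ by a factor bounded above and below changes $|g''(y)|$ by at most a constant factor. It then follows from (\ref{eq.W}) that, for all real numbers $\xi$ and $\eta$ in $[-1/2,1/2]$,
$$
\E e^{\xi U-\eta R}=\frac{\widehat W(\beta(1+\xi),1+\eta)}{\widehat W(\beta,1)}\leq C\,\frac{\Pi(\beta(1+\xi),1+\eta)}{\Pi(\beta,1)}=C\,\E e^{\xi S''-\eta T''}.
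$$

Apply this when $(\xi,\eta)$ is $\pm(1/\sqrt\Gamma,0)$ and $\pm(1/\sqrt d,1/\sqrt d)$. By Lemmas \ref{lem.Z} and \ref{lem.apriori}, the variables
$$
\frac{U-\E S''}{\sqrt\Gamma}\qquad\text{and}\qquad\frac{R-U-\E(T''-S'')}{\sqrt d}
$$
have bounded exponential moments on both sides. Hence, $\|(U,R)-\E(S'',T'')\|\leq C$ with probability at least $1/2$. On that event, by Lemma \ref{lem.apriori},
$$
\|(\beta t-U,s-R)-\E(S',T')\|=O(1).
$$

As $\rho$ is non-negative, Assertion (ii) of Lemma \ref{lem.llt} implies that $\sqrt{d\Gamma}\,\E\rho(\beta t-U,s-R)$ is bounded away from $0$. By Assertion (i), the terms of (\ref{eq.der}) that involve a derivative of $\rho$ are $o(1/\sqrt{d\Gamma})$. As a consequence, (\ref{eq.der}) eventually has the sign of $p-2$. For a small positive $h$, the section orthogonal to $a(h)$ is then larger than the one orthogonal to $a$ when $p>2$ and smaller when $p<2$. This contradicts the extremality of $a$.
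\end{proof}

The remaining statements from the introduction can now be established.

\begin{proof}[Proof of Theorem \ref{thm.hyp}]
Take $K$ large enough for Theorem \ref{thm.diag} and for Theorem \ref{thm.aff} with $m=d-1$. These theorems provide the comparison of $V$ with $I_d(t)$ when $t<d^{1/2-1/p}$ and with $A_d(t)$ when $t<1$, including the equality cases. Beyond these distances, the corresponding bound is equal to $0$. If it is a lower bound, there is nothing to prove. If it is an upper bound, then $t$ is at least the circumradius of $B_p^d$ and $V$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.sharp}]
Let $X$ be a vector of $d$ independent copies of $X_0$. It is shown in \cite{BGMN} that $x=X/(\|X\|_p^p+p\mathcal E)^{1/p}$ is uniformly distributed in $B_p^d$. By (\ref{eq.virial}), $\|X\|_p^p/d$ converges to $1$ in probability. Hence, $d^{1/p}x_1$ converges in distribution to $X_0$ and $d^{1/p}a^*\cdot x$ to a centered Gaussian variable. The densities of these two variables are log-concave and therefore converge pointwise. Up to a common factor, they are equal to $A_d(\tau d^{-1/p})$ and $I_d(\tau d^{-1/p})$ at any positive number $\tau$. Their limits are distinct continuous even densities, so that each of them exceeds the other at some positive $\tau$.
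\end{proof}

\begin{rem}\label{rem.one}
Theorem \ref{thm.hyp} does not extend to the case when $p$ is equal to $1$. Indeed, assume that $t=1/\sqrt d$, which is much larger than $1/d$. The section of $B_1^d$ orthogonal to $a^*$ at distance $t$ is a facet. The section at the same distance orthogonal to $a^*+\delta(e_1-e_2)$, where $\delta$ is positive, is contained in the half-space $\{x_1\geq x_2\}$. As $\delta$ goes to $0$, it accumulates on half of that facet. Hence, the diagonal section is not the smallest.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ball} K. Ball, Cube slicing in $\R^n$, Proc. Amer. Math. Soc. 97 (1986), 465--473.
\bibitem{BGMN} F. Barthe, O. Gu\'edon, S. Mendelson, and A. Naor, A probabilistic approach to the geometry of the $\ell_p^n$-ball, Ann. Probab. 33 (2005), 480--513.
\bibitem{BK} F. Barthe and A. Koldobsky, Extremal slabs in the cube and the Laplace transform, Adv. Math. 174 (2003), 89--114.
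\bibitem{BE} S. Brazitikos and A. Eskenazis, The dimension-free threshold for maximal sections of $\ell_p$, arXiv:2611.07619 (2026).
\bibitem{EMN} R. S. Ellis, J. L. Monroe, and C. M. Newman, The GHS and other correlation inequalities for a class of even ferromagnets, Comm. Math. Phys. 46 (1976), 167--182.
\bibitem{ENT} A. Eskenazis, P. Nayar, and T. Tkocz, Resilience of cube slicing in $\ell_p$, Duke Math. J. 173 (2024).
\bibitem{GKR} N. Gantert, S. S. Kim, and K. Ramanan, Large deviations for random projections of $\ell^p$ balls, Ann. Probab. 45 (2017), 4419--4476.
\bibitem{Hensley} D. Hensley, Slicing the cube in $\R^n$ and probability, Proc. Amer. Math. Soc. 73 (1979), 95--100.
\bibitem{Koldobsky} A. Koldobsky, An application of the Fourier transform to sections of star bodies, Israel J. Math. 106 (1998), 157--164.
\bibitem{Konig} H. K\"onig, Non-central sections of the $l_1$-ball, arXiv:2312.01321 (2023).
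\bibitem{KK} H. K\"onig and A. Koldobsky, Volumes of low-dimensional slabs and sections in the cube, Adv. in Appl. Math. 47 (2011), 894--907.
\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, A note on sums of independent uniformly distributed random variables, Colloq. Math. 68 (1995), 197--206.
\bibitem{LR} Y.-T. Liao and K. Ramanan, Geometric sharp large deviations for random projections of $\ell_p^n$ spheres and balls, Electron. J. Probab. 29 (2024).
\bibitem{LT} R. Liu and T. Tkocz, A note on the extremal non-central sections of the cross-polytope, Adv. in Appl. Math. 118 (2020), 102031.
\bibitem{LV} L. Lov\'asz and S. Vempala, The geometry of logconcave functions and sampling algorithms, Random Structures Algorithms 30 (2007), 307--358.
\bibitem{MP} M. Meyer and A. Pajor, Sections of the unit ball of $\ell_p^n$, J. Funct. Anal. 80 (1988), 109--123.
\bibitem{MSZZ} J. Moody, C. Stone, D. Zach, and A. Zvavitch, A remark on the extremal non-central sections of the unit cube, in Asymptotic Geometric Analysis, Fields Inst. Commun. 68, Springer, 2013, 211--228.
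\bibitem{NT} P. Nayar and T. Tkocz, Extremal sections and projections of certain convex bodies: a survey, arXiv:2210.00885 (2022).
\bibitem{Shallow} L. Pournin, Shallow sections of the hypercube, Israel J. Math. 255 (2023), 685--704.
\bibitem{Deep} L. Pournin, Deep sections of the hypercube, arXiv:2407.04637 (2024).
\bibitem{Stein} E. M. Stein, Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
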